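\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\fa{\mathfrak a}
\newcommand\I{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cU{\mathcal U}
\newcommand\Wh{\mathcal W}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\SSCT{SSCT}

\title{A product formula for the periodic Toda chain,\\ and rectification of cylindric tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a product formula $\Psi(\lambda)\Psi(\mu)=\int K(\lambda,\mu;\nu)\Psi(\nu)\,d\nu$ for the eigenfunctions of the quantum periodic Toda chain with any number of particles. The kernel $K$ is explicit, positive, and independent of the eigenfunction. For two particles, this is a classical identity for Mathieu functions.

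The formula is the geometric lifting of a new bijection, which does for cylindric tableaux what jeu de taquin does for ordinary ones. It sends a semistandard cylindric tableau of skew shape to a cylindric tableau of straight shape, together with an array that records the fusion coefficient. Both results come from one birational involution, defined by solving a boundary value problem on a planar electrical network.
\end{abstract}

\noindent{\bf Keywords:} cylindric tableau, rectification, periodic Toda chain, multiplication kernel, Baxter operator, skep, Moutard transformation

\section{Introduction}

Much of the theory of Young tableaux rests on two algorithms. The Robinson--Schensted--Knuth (RSK) correspondence explains the Cauchy identity, and rectification by jeu de taquin explains the Littlewood--Richardson rule. For the cylindric tableaux of Gessel--Krattenthaler~\cite{GK} and Postnikov~\cite{Pos}, the first algorithm is now well understood. Neyman~\cite{Ney} defined a cylindric RSK correspondence by insertion, Elizalde~\cite{Eli} described it by growth diagrams and related it to walks in simplices and to exclusion processes, and Dobner~\cite{Dob1} found a version for pattern-avoiding permutations.

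The second algorithm has been missing, although the identity that it should explain is known. As conjectured by McNamara~\cite{McN} and proved by Lee~\cite{Lee}, a cylindric skew Schur function is a nonnegative combination of cylindric Schur functions of straight shape; see also~\cite{KP,Dob2}. The coefficients are the fusion coefficients of type $A$, or equivalently, the Gromov--Witten invariants of Grassmannians. They have been described in small rank by Berenstein--Zelevinsky triangles~\cite{BKMW}, in special cases by cylindric tableaux~\cite{MoS}, and in general by puzzles~\cite{BKPT}. Very recently, Fei~\cite{Fei} obtained a polyhedral description from theta bases and Laurent phenomenon algebras. However, we know of no earlier bijection on tableaux that realizes the expansion. Ordinary jeu de taquin does not, because it destroys the cylindric condition.

One goal of this paper is to construct such a bijection (Theorem~\ref{thm:rect}). Its recording objects are the triangular arrays that Speyer~\cite{Spe} calls skeps, to which we attach a level given by a last passage formula. A single bijection works simultaneously for cylinders of every width. In particular, fusion coefficients count skeps of bounded level. In view of~\cite{Fei}, we do not claim the existence of a polyhedral rule as new; what is new here is the correspondence.

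Our main goal is to prove a theorem that a counting rule does not provide. When maxima and sums are replaced by sums and products, tableau algorithms turn into changes of variables in integrals. In this way, RSK leads to the eigenfunctions of the open quantum Toda chain~\cite{OC,COSZ}, and the Littlewood--Richardson rule becomes a product formula for these functions~\cite{BK,Chh}. On the cylinder, one gets the \emph{periodic} Toda chain instead. Indeed, the local rule of the growth diagrams in~\cite{Eli} turns into the substitution that makes the Baxter operators of Pasquier and Gaudin~\cite{PG} commute. The periodic chain is much harder than the open one: its spectrum is discrete, and there is no closed formula for its eigenvalues. We show in Theorem~\ref{thm:product} that, nevertheless, its suitably normalized eigenfunctions satisfy
$$\Psi(\lambda)\,\Psi(\mu)=\int K(\lambda,\mu;\nu)\,\Psi(\nu)\,d\nu,\qquad\text{where}\quad K(\lambda,\mu;\nu)=\int e^{-W(h)}\,dh.$$
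Here $W$ is an explicit sum of exponentials, with one term for each inequality that defines skeps of bounded level. Finding such a \emph{multiplication kernel} for a given quantum integrable system is the problem studied by Kontsevich and Odesskii~\cite{KO}. With two particles, our formula is an integral relation for modified Mathieu functions of a classical kind~\cite{MS}, and $W$ is the four-term potential that also appears in~\cite{BGM}. As far as we know, no product formula was available for the periodic chain with three or more particles.

Both theorems follow from an involution that moves a horizontal strip from one side of a skep to another. The idea of characterizing a product by a Pieri rule and a unit is borrowed from Knutson, Tao and Woodward~\cite{KTW}, whose tool is the octahedron recurrence. Our tool is the discrete Moutard transformation~\cite{NS}, taken with respect to the stationary distributions of two dual Markov chains.

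Section~\ref{sec:background} reviews cylindric tableaux, skeps and the Toda chain. In Section~\ref{sec:level} we define the level and the function $W$. The involution is constructed in Section~\ref{sec:involution}. We apply it to tableaux in Section~\ref{sec:rect}, and to eigenfunctions in Section~\ref{sec:product}. Section~\ref{sec:further} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Cylindric tableaux}

Fix $d\ge2$. For $\lambda\in\R^d$, let $|\lambda|=\lambda_1+\dots+\lambda_d$. We write $\lambda\prec\alpha$ if
$$\alpha_1\ge\lambda_1\ge\alpha_2\ge\lambda_2\ge\dots\ge\alpha_d\ge\lambda_d,$$
and in this case we let $\lev(\alpha/\lambda)=\alpha_1-\lambda_d$. For $N\ge1$, a \emph{tableau} $T$ of shape $\nu/\lambda$ with entries at most $N$ is a chain $\lambda=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^N=\nu$ in $\Z^d$. Its \emph{content} is the sequence $(|\lambda^k|-|\lambda^{k-1}|)_{1\le k\le N}$, and its \emph{level} is $\lev(T)=\max_k\lev(\lambda^k/\lambda^{k-1})$.

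Given $L$, we extend vectors to infinite sequences by letting $\lambda_{a+d}=\lambda_a-L$. The extended sequences $\lambda^{k-1}$ and $\lambda^k$ interlace exactly when $\lev(\lambda^k/\lambda^{k-1})\le L$. Thus, for a positive integer $L$, the \emph{semistandard cylindric tableaux} of period $(d,L)$, as defined in~\cite{Eli}, are the tableaux of level at most $L$. Denote the set of those of shape $\nu/\lambda$ by $\SSCT_{d,L}(\nu/\lambda)$. Their generating function by content is the cylindric Schur function $s^{d,L}_{\nu/\lambda}$, which is symmetric~\cite{Pos}.

Let $\Lambda^+_{d,L}$ be the set of partitions $\lambda\in\Z^d$ with $\lambda_1-\lambda_d\le L$. It indexes a basis of the fusion ring of rank $d$ and level $L$~\cite{GW}, whose structure constants $N_{\lambda\mu}^\nu$ are the \emph{fusion coefficients}.

\begin{theorem}[\cite{Lee,KP}; see {\cite[Thm.~1]{Dob2}}]\label{thm:Lee}
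For $\lambda,\nu\in\Lambda^+_{d,L}$, we have
$s^{d,L}_{\nu/\lambda}=\sum_{\mu\in\Lambda^+_{d,L}}N_{\lambda\mu}^\nu\,s^{d,L}_{\mu/0}$.
\end{theorem}

\begin{example}\label{ex:jdt}
The tableau $(2,1,0)\prec(2,1,1)\prec(2,2,1)\prec(3,2,1)$ has level $2$. Jeu de taquin rectifies it to a single row of length $3$, which has level $3$.
\end{example}

\subsection{Skeps}

Let $\Theta=\{(i,j)\in\Z^2:0\le i\le j\le d\}$, drawn in matrix coordinates. Its \emph{diagonal} consists of the vertices $(i,i)$. Its \emph{rim} consists of the vertices $b_0,\dots,b_{2d}$ along the top and right sides, where $b_r=(0,r)$ for $r\le d$, and $b_r=(r-d,d)$ for $r\ge d$. An \emph{edge} joins two vertices at distance one. For $1\le i<j\le d$, the \emph{square} $(i,j)$ has corners $(i-1,j-1)$, $(i-1,j)$, $(i,j)$, $(i,j-1)$, in clockwise order.

An \emph{array} is a function $h:\Theta\to\R$ with $h_{00}=0$. Whenever the vertices involved are in $\Theta$, let
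$$X_{ij}=h_{ij}-h_{i,j-1},\qquad Y_{ij}=h_{ij}-h_{i-1,j},\qquad z_r=h_{b_r}-h_{b_{r-1}}.$$
The \emph{type} of $h$ is the triple $(\lambda,\mu;\nu)$ given by
$$(z_1,z_2,\dots,z_{2d})=(\lambda_1,\mu_1,\dots,\lambda_d,\mu_d),\qquad \nu_a=h_{aa}-h_{a-1,a-1}.$$
Note that $|\nu|=|\lambda|+|\mu|$. Consider the following families of linear forms in $h$:
\begin{align*}
\I_j&=\{X_{ij}-X_{i',j+1}:\ |i-i'|=1\} &&(1\le j\le d-1),\\
\I_d&=\{h_{0d}-h_{1,d-1}\},\\
\I_{d+i}&=\{Y_{ij}-Y_{i+1,j'}:\ |j-j'|=1\} &&(1\le i\le d-1).
\end{align*}
A \emph{skep} is an array on which all of these forms are nonnegative. Up to a change of coordinates, this is Speyer's definition, except that we allow real entries.

\begin{theorem}[\cite{Spe}]
For partitions $\lambda,\mu,\nu\in\Z^d$, the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ is the number of integer skeps of type $(\lambda,\mu;\nu)$.
\end{theorem}

We will not use this result, which is the limit $L\to\infty$ of Corollary~\ref{cor:fusion}.

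\subsection{The periodic Toda chain}\label{sec:Toda}

In the analytic parts of the paper, $L$ is an arbitrary real number. The periodic Toda chain has Hamiltonian
$$\mathsf H=-\frac12\sum_{a=1}^d\frac{\partial^2}{\partial\lambda_a^2}+\sum_{a=1}^d e^{\lambda_{a+1}-\lambda_a},\qquad\lambda_{d+1}=\lambda_1-L.$$
Any positive coupling constants can be absorbed into $L$ by shifting the variables. As usual, we remove the center of mass by working on $\fa=\R^d/\R(1,\dots,1)$. We identify each hyperplane $\{|\alpha|=\text{const}\}$ with $\fa$, and give it the measure $d\alpha=d\alpha_1\cdots d\alpha_{d-1}$.

The following elementary facts will be used several times. Call a finite sum $\cU=\sum_k c_ke^{-\varphi_k}$ \emph{confining} if $c_k>0$, the $\varphi_k$ are linear forms on a finite-dimensional real vector space, and the origin is the only point where all the $\varphi_k$ are nonnegative.

\begin{lemma}\label{lem:Laplace}
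A confining sum satisfies $\cU(g)\ge ce^{c\|g\|}$ for some $c>0$, and it has a unique minimizer $g_*$. If the functions $f_m$ are uniformly bounded and converge locally uniformly to a continuous function $f$, then
$$\lim_{m\to\infty}\frac{\int f_m(g)\exp(-e^m\cU(g))\,dg}{\int\exp(-e^m\cU(g))\,dg}=f(g_*).$$
\end{lemma}

\begin{proof}
The bound holds because $\max_k(-\varphi_k)$ is positive on the unit sphere. The $\varphi_k$ span the dual space, so $\cU$ is strictly convex. Hence the probability measures proportional to $\exp(-e^m\cU)\,dg$ give mass tending to one to every neighborhood of $g_*$.
\end{proof}

The geometric version of a cylindric horizontal strip is obtained by exponentiating its inequalities. For $x\in\R$, let
$$V(\alpha,\lambda)=\sum_{a=1}^d\left(e^{\lambda_a-\alpha_a}+e^{\alpha_{a+1}-\lambda_a}\right),\qquad
(Q_xf)(\lambda)=\int_{|\alpha|=|\lambda|+x}e^{-V(\alpha,\lambda)}f(\alpha)\,d\alpha.$$
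The sum $V$ is confining modulo simultaneous translation of all $2d$ variables. So $Q_x$ is a Hilbert--Schmidt operator on $L^2(\fa)$, whose norm decays rapidly in $x$, and whose image consists of Schwartz functions. Its Fourier transform in $x$ is the Baxter operator of Pasquier and Gaudin~\cite{PG}, who showed that it commutes with $\mathsf H$ and with all the higher Toda Hamiltonians. We recall the proof of another of its properties.

\begin{lemma}[\cite{PG}]\label{lem:commute}
All the operators $Q_x$ and $Q_y^*$, for $x,y\in\R$, commute with each other.
\end{lemma}

\begin{proof}
For fixed $\lambda$ and $\nu$, the substitution
\begin{equation}\label{eq:local}
\alpha_a\mapsto\log(e^{\lambda_a}+e^{\nu_{a+1}})-\log(e^{-\lambda_{a-1}}+e^{-\nu_a})-\alpha_a
\end{equation}
preserves $V(\nu,\alpha)+V(\alpha,\lambda)$, and it sends $|\alpha|$ to $|\lambda|+|\nu|-|\alpha|$. Thus $Q_xQ_y=Q_yQ_x$. The cyclic shift $(\mathsf S\lambda)_a=\lambda_{a-1}$ commutes with each $Q_x$, and $V(\alpha,\lambda)=V(\mathsf S\lambda,\alpha)$. Hence $Q_x^*f=Q_{L-x}(f\circ\mathsf S^{-1})$, and the rest follows.
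\end{proof}

The tropical limit of~\eqref{eq:local} is $\alpha_a\mapsto\max\{\lambda_a,\nu_{a+1}\}+\min\{\lambda_{a-1},\nu_a\}-\alpha_a$. After a shift of indices, this is the local rule for cylindric growth diagrams in~\cite{Eli}.

Finally, we need one fact about the open chain. For $\xi,y\in\R^n$, Givental's integral~\cite{Giv} for the Whittaker function is
\begin{equation}\label{eq:Givental}
\Wh_\xi(y)=\int\exp\Big(\mathrm i\sum_{k=1}^n\xi_k(|y^k|-|y^{k-1}|)-\sum_{1\le a<k\le n}\big(e^{y^{k-1}_a-y^k_a}+e^{y^k_{a+1}-y^{k-1}_a}\big)\Big)\prod_{1\le a\le k<n}dy^k_a,
\end{equation}
where $y^k\in\R^k$ and $y^n=y$. We have $|\Wh_\xi|\le\Wh_0$, and $\Wh_0$ has polynomial growth and is invariant under adding a constant to all the coordinates. The Plancherel theorem for these functions implies the following.

\begin{theorem}[\cite{Wal,Koz}]\label{thm:Plancherel}
If $f$ is a Schwartz function on $\R^n$ and $\int f(y)\Wh_\xi(y)\,dy=0$ for all $\xi\in\R^n$, then $f=0$.
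\end{theorem}

\section{The level and the potential of an array}\label{sec:level}

\subsection{Paths}

Give the square $(i,j)$ the weight
$$t_{ij}=X_{i-1,j}-X_{ij}=Y_{i,j-1}-Y_{ij}.$$
A \emph{path} is a walk in $\{(i,j):1\le i\le j\le d\}$ with steps $(0,1)$, $(1,0)$ and $(1,1)$, which starts at $(1,2)$ and stops as soon as it reaches a point with $i=j$. The weight $t(\gamma)$ of a path $\gamma$ is the sum of $t_{ij}$ over the points $(i,j)$ from which $\gamma$ takes a step $(0,1)$ or $(1,0)$. Let $\I_{2d}$ be the family of linear forms $z_{2d}-z_1-t(\gamma)$, one for each path $\gamma$.

\begin{definition}\label{def:level}
The \emph{level} of an array $h$ of type $(\lambda,\mu;\nu)$ is
$$\lev(h)=\lambda_1-\mu_d+\max_\gamma t(\gamma)=-\min_{\varphi\in\I_{2d}}\varphi(h).$$
Its \emph{potential} is
$$W(h)=S_1(h)+\dots+S_{2d-1}(h)+e^{-L}S_{2d}(h),\qquad\text{where}\quad S_r(h)=\sum_{\varphi\in\I_r}e^{-\varphi(h)}.$$
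\end{definition}

\begin{example}\label{ex:skeps}
The skeps with $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$ are
$$\begin{matrix}0&2&4&5\\&3&c&6\\&&5&6\\&&&6\end{matrix}\qquad\text{with }4\le c\le5.$$
The three paths have weights $t_{12}$, $t_{23}$ and $t_{12}+t_{13}+t_{23}$, all equal to $5-c$. So the two integer skeps have levels $3$ and $2$.
\end{example}

\begin{lemma}\label{lem:width}
If $h$ is a skep of type $(\lambda,\mu;\nu)$, then $\lambda$ and $\mu$ are weakly decreasing, and $\lev(h)\ge\max\{\lambda_1-\lambda_d,\ \mu_1-\mu_d\}$.
\end{lemma}

\begin{proof}
The inequalities $z_r\ge z_{r+2}$ follow from the chains $X_{0r}\ge X_{1,r+1}\ge X_{0,r+2}$, $X_{0,d-1}\ge X_{1d}\ge Y_{1d}$, $X_{0d}\ge Y_{1,d-1}\ge Y_{2d}$, and $Y_{id}\ge Y_{i+1,d-1}\ge Y_{i+2,d}$. There is a path of weight $t_{12}\ge X_{02}-X_{01}=\mu_1-\lambda_1$, and one of weight $t_{d-1,d}\ge Y_{dd}-Y_{d-1,d}=\mu_d-\lambda_d$.
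\end{proof}

\subsection{Arrays with $\mu=0$}

Call the forms $X_{ij}-X_{i+1,j+1}$ and $Y_{ij}-Y_{i+1,j+1}$ with $i+j$ odd \emph{loose}, and call the other forms in $\I_1,\dots,\I_{2d-1}$ \emph{tight}. For $\lambda\in\R^d$, let $E(\lambda)$ be the array with entries $\lambda_1+\dots+\lambda_{\lceil(i+j)/2\rceil}$. It has type $(\lambda,0;\lambda)$.

\begin{lemma}\label{lem:unit}
\begin{enumerate}[label=(\alph*)]
\item On $E(\lambda)$, the tight forms vanish, and each loose form equals $\lambda_a-\lambda_{a+1}$ for some $a<d$. If $\lambda$ is weakly decreasing, then $E(\lambda)$ is a skep of level $\lambda_1-\lambda_d$.
\item If the tight forms are nonnegative on an array $h$ of type $(\lambda,0;\nu)$, then $h=E(\lambda)$.
\item All the forms in $\I_1,\dots,\I_{2d}$ vanish on the arrays $\lceil(i+j)/2\rceil$ and $\lfloor(i+j)/2\rfloor$. Modulo the span of these two arrays, $W$ is confining.
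\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $E(\lambda)$ we have $X_{ij}=Y_{ij}=z_{i+j}$, which gives the values of the tight and loose forms. Since $t_{ij}=z_{i+j-1}-z_{i+j}$, a path ending at $(m,m)$ has weight
\begin{equation}\label{eq:tE}
z_2-z_{2m-1}-\sum(z_{i+j-1}-z_{i+j+1}),
\end{equation}
where the sum is over the starting points of its steps $(1,1)$. If $\lambda$ is weakly decreasing, this is at most $-\lambda_d$, with equality for the path along the first row and the last column.

(b) If $i+j$ is even, the tight forms give $X_{ij}\le X_{i-1,j-1}\le\dots\le X_{0,j-i}=0$ and $Y_{ij}\ge Y_{i+1,j+1}\ge\dots\ge Y_{i+d-j,d}=0$. For each square, let
$$D_{ij}=h_{i-1,j}-h_{i,j-1}=X_{ij}-Y_{ij}=X_{i-1,j}-Y_{i,j-1}.$$
One of the last two expressions has even index sums, so $D_{ij}\le0$. On the other hand, the forms $D_{1d}$, $D_{i+1,j}-D_{ij}=Y_{ij}-Y_{i+1,j-1}$ and $D_{i,j-1}-D_{ij}=X_{i,j-1}-X_{i-1,j}$ are tight, so $D_{ij}\ge0$. Therefore $h_{ij}$ depends only on $i+j$, and $h=E(\lambda)$.

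(c) The first array is $E(1,\dots,1)$, on which all the forms vanish by (a) and~\eqref{eq:tE}. They also vanish on the array $i+j$, and hence on the second array. Suppose now that all the forms are nonnegative on $h$. Then $h$ is a skep of level at most $0$, so $\lambda$ and $\mu$ are constant vectors by Lemma~\ref{lem:width}. After subtracting multiples of the two arrays we have $\lambda=\mu=0$, and then $h=0$ by (b).
\end{proof}

\section{The exchange involution}\label{sec:involution}

In this section we write $H_u=e^{-h_u}$ for $u\in\Theta$, and $Z_r=e^{-z_r}$. Given a function $F$ on $\Theta$ that is constant on the diagonal, we abbreviate $F_{b_r}$ to $F_r$. The indices of $F_r$ and $Z_r$ are taken modulo $2d$. For $u=(i,j)$, let $\eps(u)=(-1)^{i+j}$, and call $u$ even or odd accordingly.

\subsection{Holomorphic functions}

\begin{definition}
A function $F:\Theta\to\R$ is \emph{holomorphic} for $h$ if it is constant on the diagonal and, for every square with corners $u,v,w,x$ in clockwise order,
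\begin{equation}\label{eq:CR}
\frac{F_u-F_w}{H_uH_w}=\eps(u)\,\frac{F_v-F_x}{H_vH_x}.
\end{equation}
\end{definition}

The four choices of $u$ give equivalent equations. These are the discrete Cauchy--Riemann equations (see~\cite{Mer}) for a pair of dual electrical networks, one on the even vertices and one on the odd vertices, where opposite corners $u,w$ are joined by a wire of conductance $c_{uw}=H_vH_x/(H_uH_w)$. The next lemma explains the origin of our paths. It is an instance of harmonic continuation with alternating signs, as in~\cite{CIM}.

\begin{lemma}\label{lem:G}
There is a unique holomorphic function $G$ that equals $1$ on the diagonal and satisfies $G_{id}=0$ for $i<d$. We have $S_{2d}(h)=G_{01}Z_{2d}/Z_1$. In addition, $G$ takes different values at any two opposite corners of a square.
\end{lemma}

\begin{proof}
Write $G_{ij}=(-1)^{\binom{j-i}2}P_{ij}$. Equation~\eqref{eq:CR} for the square $(i,j)$ becomes
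$$P_{i-1,j-1}=P_{ij}+e^{t_{ij}}(P_{i-1,j}+P_{i,j-1}).$$
This recurrence determines $P$ from its prescribed values. It shows that $P_{ij}>0$ for $j<d$, and iterating it gives $G_{01}=P_{01}=\sum_\gamma e^{t(\gamma)}$. Finally, $G_{i-1,j}-G_{i,j-1}=\pm(P_{i-1,j}+P_{i,j-1})\ne0$, and the other two corners have different values by~\eqref{eq:CR}.
\end{proof}

Next we solve a boundary value problem. Fix $p_1,\dots,p_d>0$. Merge the diagonal into one vertex $o=b_0=b_{2d}$, and define a weighted directed graph on the resulting vertex set, with the following arcs (indices of $b_r$ are modulo $2d$):
\begin{itemize}
\item arcs $u\to w$ and $w\to u$ of weight $c_{uw}$, for each pair $u,w$ of opposite corners of a square;
\item an arc $b_{2a-1}\to b_{2a+1}$ of weight $1/p_a$ and an arc $b_{2a}\to b_{2a-2}$ of weight $p_a$, for $1\le a\le d$.
\end{itemize}
The graph has two components, formed by the even and by the odd vertices, and both are strongly connected. Let $\tau_u$ be the sum, over the spanning trees of the component of $u$ that are directed towards $u$, of the product of the weights of their arcs.

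\begin{lemma}\label{lem:F}
The holomorphic functions satisfying
\begin{equation}\label{eq:bc}
F_{2a-1}=p_aF_{2a}\qquad(1\le a\le d)
\end{equation}
form a one-dimensional space. It is spanned by the positive function
\begin{equation}\label{eq:trees}
F_u=\begin{cases}\tau_u/\tau_o&\text{if $u$ is even},\\ p_d\,\tau_u/\tau_{b_{2d-1}}&\text{if $u$ is odd}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
There are $\binom{d+1}2+1$ unknowns and $\binom d2+d=\binom{d+1}2$ equations, so a nonzero solution exists. Let $F$ be any solution. Write~\eqref{eq:CR} as $c_{uw}(F_u-F_w)=\eps(u)(F_v-F_x)$, and sum over the squares containing $u$. The right-hand side telescopes, giving
$$\sum_wc_{uw}(F_u-F_w)=\begin{cases}(-1)^r(F_{r+1}-F_{r-1})&\text{if }u=b_r\text{ (including $u=o$)},\\0&\text{otherwise}.\end{cases}$$
By~\eqref{eq:bc}, the right-hand side equals $F_{2a-3}/p_{a-1}-F_{2a-1}/p_a$ if $r=2a-1$, and $p_{a+1}F_{2a+2}-p_aF_{2a}$ if $r=2a$, with the indices of $p$ modulo $d$. These are the stationarity equations of the continuous-time Markov chain whose rates are the weights of the arcs. By the matrix-tree theorem, $F$ is proportional to $\tau$ on each component. The condition $F_{2d-1}=p_dF_o$ then shows that $F$ is a multiple of~\eqref{eq:trees}.
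\end{proof}

\subsection{The Moutard transformation}

In the next two lemmas, $F$ is any positive holomorphic function for $h$ that equals $1$ on the diagonal, and $h'=h+\log F$. Using primes for the quantities attached to $h'$, we have
\begin{equation}\label{eq:Z'}
H'_u=H_u/F_u,\qquad Z'_r=Z_rF_{r-1}/F_r.
\end{equation}
The first lemma is the discrete Moutard transformation~\cite{NS}, in our notation.

\begin{lemma}\label{lem:Moutard}
The function $1/F$ is holomorphic for $h'$. If $G$ is holomorphic for $h$, there is a function $\Phi$, unique up to an additive constant, such that $\Phi_v-\Phi_u=F_uG_v-F_vG_u$ for every edge $uv$. The function $\Phi/F$ is holomorphic for $h'$.
\end{lemma}

\begin{proof}
Write~\eqref{eq:CR} as $F_u-F_w=\kappa(F_v-F_x)$. The corresponding coefficient for $h'$ is $\kappa'=\kappa F_vF_x/(F_uF_w)$, which proves the first claim.

For an arbitrary function $G$, the sum of the increments $F_uG_v-F_vG_u$ over the four sides of a square, traversed clockwise, is
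\begin{equation}\label{eq:curl}
(F_u-F_w)(G_v-G_x)-(F_v-F_x)(G_u-G_w).
\end{equation}
This vanishes if $G$ is holomorphic, so $\Phi$ exists. It is constant on the diagonal, since the increments along $(i-1,i-1),(i-1,i),(i,i)$ cancel.

To check the equation for $G'=\Phi/F$ on a given square, we may assume that $\Phi_u=0$, by the first claim. Then $\Phi_w=G_v(F_u-F_w)-F_v(G_u-G_w)=\kappa(F_vG_x-F_xG_v)$, and so
$$G'_u-G'_w=\frac{\kappa(F_xG_v-F_vG_x)}{F_w},\qquad G'_v-G'_x=\frac{F_u(F_xG_v-F_vG_x)}{F_vF_x}.$$
The first expression is $\kappa'$ times the second.
\end{proof}

The key fact is that each sum $S_r$, including the sum over paths, changes only by a term on the rim.

\begin{lemma}\label{lem:S}
For $1\le r\le 2d$,
\begin{equation}\label{eq:S}
S_r(h')-S_r(h)=(-1)^r\,\frac{Z_r}{Z_{r+1}}\,\frac{F_{r-1}-F_{r+1}}{F_r}=(-1)^r\left(\frac{Z'_r}{Z_{r+1}}-\frac{Z_r}{Z'_{r+1}}\right).
\end{equation}
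\end{lemma}

\begin{proof}
The second equality follows from~\eqref{eq:Z'}. For the first one, note that $Z_r/Z_{r+1}=H_{b_r}^2/(H_{b_{r-1}}H_{b_{r+1}})$ if $r<2d$. We consider three cases.

Suppose that $r\ne d,2d$. Walk from $b_r$ to the diagonal, going down if $r<d$, and going left if $r>d$. For a step $u\to w$ of this walk, name the adjacent vertices as in
$$\begin{matrix}x&u&y\\x'&w&y'\end{matrix}$$
where the picture is rotated a quarter turn clockwise if $r>d$. The step contributes the two terms $H_uH_w/(H_xH_{y'})$ and $H_uH_w/(H_{x'}H_y)$ to $S_r$, and these are all the terms. At the last step, one of $x',y'$ is outside of $\Theta$, and the corresponding term is absent.

Let $\eps=\eps(u)$, $A=(F_x-F_w)/(H_xH_w)$ and $C=(F_y-F_w)/(H_yH_w)$. By~\eqref{eq:CR}, we have $F_{x'}=F_u+\eps AH_uH_{x'}$ and $F_{y'}=F_u-\eps CH_uH_{y'}$. When $h$ is replaced by $h'$, the two terms are multiplied by $F_xF_{y'}/(F_uF_w)$ and $F_{x'}F_y/(F_uF_w)$, so they increase by
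\begin{align*}
\Delta_1&=\frac{H_uH_w}{F_uF_w}\left(\frac{AH_wF_u}{H_{y'}}-\frac{\eps CH_uF_w}{H_x}-\eps ACH_uH_w\right),\\
\Delta_2&=\frac{H_uH_w}{F_uF_w}\left(\frac{CH_wF_u}{H_{x'}}+\frac{\eps AH_uF_w}{H_y}+\eps ACH_uH_w\right).
\end{align*}
Hence $\Delta_1+\Delta_2=J(u)-J(w)$, where
\begin{align*}
J(u)&=\eps(u)\frac{H_u^2}{H_xH_y}\frac{F_x-F_y}{F_u}=\frac{\eps H_u^2H_w}{F_u}\left(\frac A{H_y}-\frac C{H_x}\right),\\
J(w)&=\eps(w)\frac{H_w^2}{H_{x'}H_{y'}}\frac{F_{x'}-F_{y'}}{F_w}=-\frac{H_uH_w^2}{F_w}\left(\frac A{H_{y'}}+\frac C{H_{x'}}\right).
\end{align*}
At the last step, if $x'\notin\Theta$, then $x$ and $w$ are both on the diagonal, so $A=0$ and $\Delta_1=J(u)$. Similarly, if $y'\notin\Theta$, then $C=0$ and $\Delta_2=J(u)$. The total increase telescopes to $J(b_r)$, as claimed.

If $r=d$, let $u=b_d$ and $w=(1,d-1)$. The only term $H_u/H_w$ increases by $H_u(F_w-F_u)/(H_wF_u)$, and the claim is Equation~\eqref{eq:CR} for the square $(1,d)$.

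If $r=2d$, apply Lemma~\ref{lem:Moutard} to the function $G$ from Lemma~\ref{lem:G}. We can take $\Phi_{id}=0$ for all $i<d$. Then $\Phi=F_{2d-1}$ on the diagonal, and $\Phi_{01}=F_{2d-1}+G_{01}-F_1$. By uniqueness, the function that Lemma~\ref{lem:G} attaches to $h'$ is $\Phi/(F_{2d-1}F)$. Since $Z'_{2d}/Z'_1=F_{2d-1}F_1Z_{2d}/Z_1$, we get $S_{2d}(h')=(G_{01}+F_{2d-1}-F_1)Z_{2d}/Z_1$.
\end{proof}

\subsection{The involution}

Consider pairs $(\lambda,h)$, where $\lambda\in\R^d$ and $h$ is an array. If $h$ has type $(\alpha,\mu;\nu)$, we think of the pair as $h$ with a strip $\alpha/\lambda$ attached. Define
\begin{align*}
\theta_{2a-1}(\lambda,h)&=S_{2a-1}(h)+e^{\lambda_a-\alpha_a}&&(1\le a\le d),\\
\theta_{2a}(\lambda,h)&=S_{2a}(h)+e^{\alpha_{a+1}-\lambda_a}&&(1\le a<d),\\
\theta_{2d}(\lambda,h)&=S_{2d}(h)+e^{\alpha_1-\lambda_d},
\end{align*}
so that $V(\alpha,\lambda)+W(h)=\theta_1+\dots+\theta_{2d-1}+e^{-L}\theta_{2d}$.

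\begin{definition}
Given $(\lambda,h)$ with $h$ of type $(\alpha,\mu;\nu)$, let $F$ be the function~\eqref{eq:trees} with $p_a=e^{\mu_a-\lambda_a}$. The \emph{exchange} of $(\lambda,h)$ is the pair $\Omega(\lambda,h)=(\mu,\,h+\log F)$.
\end{definition}

\begin{theorem}\label{thm:exchange}
The map $\Omega$ is an involution that preserves each of $\theta_1,\dots,\theta_{2d}$. If $h$ has type $(\alpha,\mu;\nu)$ and $\Omega(\lambda,h)=(\mu,h')$, then $h'$ has type $(\beta,\lambda;\nu)$ for some $\beta$ with $|\beta|-|\mu|=|\alpha|-|\lambda|$.
\end{theorem}

\begin{proof}
By~\eqref{eq:bc} and~\eqref{eq:Z'}, we have $Z'_{2a}=e^{-\mu_a}p_a=e^{-\lambda_a}$. The diagonal is unchanged, so $h'$ has type $(\beta,\lambda;\nu)$ with $|\beta|+|\lambda|=|\nu|=|\alpha|+|\mu|$. The parameters for the pair $(\mu,h')$ are $1/p_a$. By Lemmas~\ref{lem:F} and~\ref{lem:Moutard}, its function is $1/F$, so $\Omega(\mu,h')=(\lambda,h)$.

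For odd $r$, we have
$$\theta_r(\lambda,h)=S_r(h)+Z_r/Z'_{r+1},\qquad\theta_r(\mu,h')=S_r(h')+Z'_r/Z_{r+1}.$$
For even $r$, the same holds with the two fractions interchanged. In both cases, $\theta_r$ is preserved by Lemma~\ref{lem:S}.
\end{proof}

\begin{proposition}\label{prop:volume}
The Jacobian determinant of $\Omega$ has absolute value $1$.
\end{proposition}

\begin{proof}
Use $\log p$ and $h$ as coordinates. Since $\Omega$ negates $\log p$ and fixes the diagonal of $h$, it is enough to consider the map $h\mapsto h'$ on the off-diagonal entries, with the other coordinates fixed.

We may assume that $F$ takes different values at opposite corners of every square. Indeed, this holds for $F=(1+sG)/(1+s)$, where $G$ is as in Lemma~\ref{lem:G}, $s>0$ is small, and $p$ is defined by~\eqref{eq:bc}. By analyticity, it holds on a dense set.

For a function $g$ on $\Theta$ that vanishes on the diagonal, let $M_Fg$ be the vector with entries
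$$\frac{F_ug_u-F_wg_w}{F_u-F_w}-\frac{F_vg_v-F_xg_x}{F_v-F_x}\quad\text{(one for each square)},\qquad g_{b_{2a-1}}-g_{b_{2a}}\quad(1\le a\le d).$$
The square matrix $M_F$ is invertible: if $M_Fg=0$, then $Fg$ is a holomorphic solution of~\eqref{eq:bc} that vanishes on the diagonal, so $g=0$ by Lemma~\ref{lem:F}. The entry of $(M_F+M_{1/F})g$ for a square is $g_u+g_w-g_v-g_x$. Now take logarithmic derivatives of~\eqref{eq:CR} and~\eqref{eq:bc}, using $\log F=h'-h$. We obtain $M_F\,dh'=-M_{1/F}\,dh$ in the rows indexed by squares, and $M_F\,dh'=M_{1/F}\,dh$ in the other rows. Thus, it remains to show that $|\det M_F|=|\det M_{1/F}|$.

Let $\Gamma$ be the plane graph obtained from $\Theta$ by gluing, for each $i$, the two edges that join $(i-1,i)$ to the diagonal, and then contracting the $d$ edges $b_{2a-1}b_{2a}$. Its bounded faces are the $n=\binom d2$ squares, and it has $n+1$ vertices and $2n$ edges. Orient the edges arbitrarily. We have an exact sequence
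$$0\to\Z^n\xrightarrow{\ \delta\ }\Z^{2n}\xrightarrow{\ \partial\ }\Z^n\to0,$$
where $\delta$ is the gradient on functions vanishing at $o$, and $\partial$ is the circulation around the faces. Let $N$ be the diagonal matrix whose entry for an edge of $\Gamma$ is $F_uF_v$, where $u,v$ are its endpoints before the contraction.

Up to sign, $\det M_F$ is the determinant of the rows indexed by squares, restricted to the functions $g$ on the vertices of $\Gamma$. For such $g$, Equation~\eqref{eq:curl} with $G=Fg$ shows that the entry of $\partial N\delta g$ for a square is $-(F_u-F_w)(F_v-F_x)$ times that of $M_Fg$. Using exactness, we get
$$|\det M_F|\prod_{\text{squares}}|F_u-F_w|\,|F_v-F_x|=|\det(\partial N\delta)|=\big|\det[\,\delta\mid N\delta\,]\big|.$$
Now replace $F$ by $1/F$. Since $[\,\delta\mid N^{-1}\delta\,]=N^{-1}[\,N\delta\mid\delta\,]$, the right-hand side is divided by $\det N$. The product on the left is divided by $\prod_{\text{squares}}F_uF_vF_wF_x$.

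These two quantities are equal. Indeed, after the gluing, an off-diagonal vertex lies on as many edges as squares if it is not on the rim. If it is on the rim, it lies on one more edge, but exactly one of its edges is contracted. Finally, $F_o=1$.
\end{proof}

\section{Rectification of cylindric tableaux}\label{sec:rect}

Since~\eqref{eq:trees} involves no subtraction, the maps $\frac1m\Omega(m\lambda,mh)$ converge uniformly, as $m\to\infty$, to a piecewise linear map $\Omega_0$, which can be described as follows. In the graph from Lemma~\ref{lem:F}, give each arc between opposite corners $u,w$ the cost $h_v+h_x-h_u-h_w$, give the arc $b_{2a-1}\to b_{2a+1}$ the cost $\mu_a-\lambda_a$, and give the arc $b_{2a}\to b_{2a-2}$ the cost $\lambda_a-\mu_a$. Let $\mathrm{mst}(u)$ be the minimum cost of a spanning tree of the component of $u$ directed towards $u$. Then
$$\Omega_0(\lambda,h)=(\mu,h-f),\qquad f_u=\begin{cases}\mathrm{mst}(u)-\mathrm{mst}(o)&\text{if $u$ is even},\\ \mathrm{mst}(u)-\mathrm{mst}(b_{2d-1})+\lambda_d-\mu_d&\text{if $u$ is odd}.\end{cases}$$
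In particular, $\Omega_0$ maps integer points to integer points, and it can be computed in polynomial time.

\begin{example}
For $h=E(3,2,1)$ and $\lambda=(3,1,1)$, we get
$$h=\begin{bmatrix}0&3&3&5\\&3&5&5\\&&5&6\\&&&6\end{bmatrix},\qquad
f=\begin{bmatrix}0&2&-1&1\\&0&1&0\\&&0&1\\&&&0\end{bmatrix},\qquad
h-f=\begin{bmatrix}0&1&4&4\\&3&4&5\\&&5&5\\&&&6\end{bmatrix}.$$
The last array has type $((1,0,0),(3,1,1);(3,2,1))$.
\end{example}

Call $(\lambda,h)$ \emph{valid} if $h$ is an integer skep of some type $(\alpha,\mu;\nu)$, and $\lambda\prec\alpha$ is an integer vector. Its level is $\max\{\lev(\alpha/\lambda),\lev(h)\}$.

\begin{lemma}\label{lem:tropical}
\begin{enumerate}[label=(\alph*)]
\item The map $\Omega_0$ is a level-preserving involution on valid pairs, which acts on types as in Theorem~\ref{thm:exchange}.
\item If $h$ is an integer skep of type $(\alpha,\mu;\nu)$, then $\Omega_0(\alpha,h)=(\mu,\bar h)$, where $\bar h$ is a skep of type $(\mu,\alpha;\nu)$. The map $h\mapsto\bar h$ is a level-preserving involution.
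\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take limits in Theorem~\ref{thm:exchange}. The map $\Omega_0$ is an involution, and for each $r$ it preserves $\lim_m-\frac1m\log\theta_r(m\lambda,mh)$, which is the minimum of the linear forms $\varphi$ such that $e^{-\varphi}$ is a term of $\theta_r$. An integer pair is valid if and only if these minima are nonnegative for all $r<2d$. The minimum for $r=2d$ is the negative of its level.

(b) The pair $(\alpha,h)$ is valid by Lemma~\ref{lem:width}. So $\bar h$ has type $(\beta,\alpha;\nu)$, where $\mu\prec\beta$ and $|\beta|=|\mu|$, which forces $\beta=\mu$. By Lemma~\ref{lem:width} again, the levels of the pairs $(\alpha,h)$ and $(\mu,\bar h)$ are $\lev(h)$ and $\lev(\bar h)$.
\end{proof}

\begin{definition}[Rectification]
Let $T$ be the tableau $\lambda^0\prec\dots\prec\lambda^N=\nu$. Start with $\mu^0=0$ and $h^0=E(\nu)$. For $k$ from $1$ to $N$, given the skep $h^{k-1}$ of type $(\lambda^{N-k+1},\mu^{k-1};\nu)$, compute
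$$\Omega_0(\lambda^{N-k},h^{k-1})=(\mu^{k-1},g).$$
Define $\mu^k$ by letting $(\mu^k,\lambda^{N-k};\nu)$ be the type of $g$, and let $h^k=\bar g$. The \emph{rectification} of $T$ is the pair $(h^N,U)$, where $U$ is the tableau $\mu^0\prec\dots\prec\mu^N$.
\end{definition}

\begin{theorem}\label{thm:rect}
Let $\lambda,\nu\in\Z^d$ be weakly decreasing, and let $N\ge1$. Rectification is a bijection from tableaux $T$ of shape $\nu/\lambda$ to pairs $(h,U)$ where, for some $\mu$, $h$ is an integer skep of type $(\lambda,\mu;\nu)$ and $U$ is a tableau of shape $\mu/0$. Here both tableaux have entries at most $N$. The content of $U$ is the reverse of that of $T$, and
$$\lev(T)=\max\{\lev(h),\lev(U)\}.$$
In particular, for every $L\ge1$, it restricts to a bijection
$$\SSCT_{d,L}(\nu/\lambda)\to\bigsqcup_{\mu\in\Lambda^+_{d,L}}\{\text{integer skeps of type $(\lambda,\mu;\nu)$ and level at most $L$}\}\times\SSCT_{d,L}(\mu/0).$$
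\end{theorem}

\begin{proof}
Let $\mathcal A_k$ be the set of triples consisting of integer chains $\lambda=\lambda^0\prec\dots\prec\lambda^{N-k}$ and $0=\mu^0\prec\dots\prec\mu^k$, and an integer skep of type $(\lambda^{N-k},\mu^k;\nu)$. Define the level of a triple as the largest of the levels of the skep and of the $N$ strips.

By Lemma~\ref{lem:tropical}, the $k$th step of rectification is a level-preserving bijection $\mathcal A_{k-1}\to\mathcal A_k$, and the strip that it creates has the same size as the one it removes. The set $\mathcal A_N$ consists of the pairs $(h,U)$. In $\mathcal A_0$, Lemma~\ref{lem:unit} forces $\lambda^N=\nu$ and the skep to be $E(\nu)$, whose level is $\nu_1-\nu_d\le\lev(\nu/\lambda^{N-1})$. So $\mathcal A_0$ is the set of tableaux $T$, with their usual level.
\end{proof}

\begin{example}
There are three standard tableaux of shape $(3,2,1)/(2,1,0)$ and level $2$. The one in Example~\ref{ex:jdt} rectifies to a single column. The other two rectify to the two standard tableaux of shape $(2,1,0)$, each paired with the skep with $c=5$ from Example~\ref{ex:skeps}.
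\end{example}

\begin{corollary}\label{cor:fusion}
For $\lambda,\mu,\nu\in\Lambda^+_{d,L}$, the fusion coefficient $N_{\lambda\mu}^\nu$ is the number of integer skeps of type $(\lambda,\mu;\nu)$ and level at most $L$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:Lee} and~\ref{thm:rect}, it suffices to check that the symmetric functions $s^{d,L}_{\mu/0}$ are linearly independent. On the cylinder, $\mu/0$ consists of $L$ columns, whose lengths $c_1\ge\dots\ge c_L$ determine $\mu$. The lexicographically leading monomial of $s^{d,L}_{\mu/0}$ comes from filling column $j$ with $1,\dots,c_j$. These monomials are distinct.
\end{proof}

Rectification maps standard tableaux to standard tableaux. Through the bijections in~\cite{Eli}, it therefore decomposes a walk in a simplex with an arbitrary starting point into a skep and a walk that starts at a corner. Equivalently, it decomposes a trajectory of the totally asymmetric exclusion process on a cycle into a skep and a trajectory in which the particles initially occupy consecutive sites.

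\section{The product formula}\label{sec:product}

We return to the setting of Section~\ref{sec:Toda}, with $L\in\R$. For $\lambda,\mu,\nu\in\R^d$ with $|\nu|=|\lambda|+|\mu|$, define
\begin{equation}\label{eq:K}
K(\lambda,\mu;\nu)=\int e^{-W(h)}\prod_{0<i<j<d}dh_{ij},
\end{equation}
where the integral is over all the arrays of type $(\lambda,\mu;\nu)$. By Lemmas~\ref{lem:Laplace} and~\ref{lem:unit}(c), $K$ is a positive, continuous and rapidly decreasing function on $\fa^3$.

\begin{example}
Assume that $|\lambda|=|\mu|=|\nu|=0$, and write $l_a=e^{-\lambda_a}$, $m_a=e^{-\mu_a}$, $n_a=e^{-\nu_a}$. For $d=2$ there is no integration, and
$$K=\exp\left(-\frac{l_1m_1}{n_1}-\frac{l_1n_1}{m_1}-\frac{m_1n_1}{l_1}-\frac{e^{-L}}{l_1m_1n_1}\right).$$
For $d=3$ there is one integration, and $K=2K_0(2\sqrt\Pi)$, where $K_0$ is the modified Bessel function and
$$\Pi=\left(l_1n_1+\frac1{m_3n_3}+\frac{m_1}{l_3}\right)\left(1+\frac{l_3m_1}{n_2}+\frac{n_3}{l_2m_3}\right)\left(\frac{l_2}{m_1}+m_3n_2+\frac{e^{-L}m_3}{l_1m_1n_1}\right).$$
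\end{example}

The proof of the product formula runs parallel to that of Theorem~\ref{thm:rect}. The difficulty is that no point of $\fa$ behaves like the empty shape. As in the work of O'Connell~\cite{OC} on the open chain, its role is played by the limit of $m\rho$ as $m\to\infty$, where
$$\rho_a=2a-d-1\qquad(1\le a\le d).$$

\subsection{Eigenfunctions}

By an \emph{eigenfunction} we mean a nonzero $\Psi\in L^2(\fa)$ such that $Q_x\Psi=q(x)\Psi$ for all $x\in\R$, for some function $q$, which we call its \emph{eigenvalue}. Note that $q$ is continuous and rapidly decreasing. The next lemma is a version of known results on separation of variables, due to Kharchev--Lebedev~\cite{KL} and An~\cite{An}. We include a proof of the form that we need.

\begin{lemma}\label{lem:spectrum}
\begin{enumerate}[label=(\alph*)]
\item The space $L^2(\fa)$ has an orthonormal basis of eigenfunctions. Every eigenfunction is a Schwartz function, and its eigenvalue is not identically zero.
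\item Two eigenfunctions whose eigenvalues are proportional are themselves proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:commute}, the $Q_x$ are commuting compact normal operators, so the basis exists. Take $x=-md$ and substitute $\alpha_a=\lambda_a-m+g_a$, where $|g|=0$. Then
$$V(\alpha,\lambda)=e^m\sum_ae^{-g_a}+e^{-m}R(\lambda,g)$$
for a continuous function $R>0$, and the first sum is confining. Let $f$ be continuous with compact support. By Lemma~\ref{lem:Laplace}, suitable positive multiples of $Q_{-md}f$ converge pointwise to $f$. They are dominated by convolutions of $|f|$ with probability measures, so they are bounded in $L^2$, and they converge weakly to $f$. Hence the operators $Q_x^*$ have no common kernel, and by normality neither do the $Q_x$. So $q(x)\ne0$ for some $x$, and $\Psi=Q_x\Psi/q(x)$ is a Schwartz function.

(b) Let $\hat q(\xi)=\int e^{\mathrm i\xi x}q(x)\,dx$ and $\mu^0=m\rho$. Applying the eigenvalue equation $d-1$ times gives
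$$\Psi(m\rho)\prod_{k=1}^{d-1}\hat q(\xi_k)=\int\exp\sum_{k=1}^{d-1}\Big(\mathrm i\xi_k(|\mu^k|-|\mu^{k-1}|)-V(\mu^k,\mu^{k-1})\Big)\,\Psi(\mu^{d-1})\prod_{k=1}^{d-1}\prod_{a=1}^dd\mu^k_a.$$
Substitute $\mu^k_a=y^k_a$ for $a\le k$, and $\mu^k_a=m(2a-k-d-1)+g^k_a$ for $a>k$, with $g^0=0$. Then $|\mu^k|=|y^k|+|g^k|$. The terms of $\sum_kV(\mu^k,\mu^{k-1})$ are of three kinds.
\begin{itemize}
\item Those that compare two entries $\mu^k_a$ with $a\le k$ form the sum in~\eqref{eq:Givental}, with $n=d-1$.
\item Those that compare two entries with $a>k$ add up to $e^m\cU(g)$. The sum $\cU$ is confining, because a Gelfand--Tsetlin pattern whose longest row is zero must be zero.
\item The remaining ones are $\exp(\mu^{k-1}_k-\mu^k_k)$ and $\exp(\mu^k_1-L-\mu^{k-1}_d)$. Each carries a factor $e^{-m(d-k)}$, which tends to zero.
\end{itemize}
Apart from the factor $\exp(-e^m\cU(g))$, the integral over $y$ is bounded by $\int\Wh_0(y)|\Psi(y,0)|\,dy$, by translation invariance. It converges locally uniformly in $g$, by dominated convergence. Let $J_m=\int\exp(-e^m\cU)\,dg$. Lemma~\ref{lem:Laplace} gives
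$$\lim_{m\to\infty}\frac{\Psi(m\rho)}{J_m}\prod_{k=1}^{d-1}\hat q(\xi_k)=e^{\mathrm i\ell(\xi)}\int_{\R^{d-1}}\Wh_\xi(y)\,\Psi(y,c)\,dy,$$
where the real linear form $\ell$ and the number $c$ depend only on the minimizer of $\cU$.

Since $\hat q$ is not identically zero, $\Psi(m\rho)/J_m$ converges, and the last integral is a constant multiple of $e^{-\mathrm i\ell(\xi)}\prod_k\hat q(\xi_k)$. If two eigenfunctions have proportional eigenvalues, this integral thus vanishes identically for a nontrivial linear combination of them. By Theorem~\ref{thm:Plancherel}, that combination is zero.
\end{proof}

The Toda Hamiltonians commute with the $Q_x$, so by part (b), they act by scalars on every eigenfunction. Thus, the basis in Lemma~\ref{lem:spectrum} is the complete set of stationary states of the periodic Toda chain.

\subsection{The unit at infinity}

Let $W_0$ be the sum of $e^{-\varphi}$ over the tight forms $\varphi$, restricted to the arrays that vanish on the rim. It is confining by Lemma~\ref{lem:unit}(b).

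\begin{lemma}\label{lem:critical}
The minimizer of $W_0$ vanishes on the diagonal.
\end{lemma}

\begin{proof}
Let $h$ be the minimizer. Since $h_{00}=h_{dd}=0$, it suffices to show that $2h_{aa}=h_{a-1,a-1}+h_{a+1,a+1}$ for $1\le a\le d-1$.

Write $H(s,k)=e^{-h_{ij}}$, where $s=i+j$ and $k=j-i$. This is defined when $k\equiv s\pmod 2$ and $0\le k\le\min\{s,2d-s\}$. Besides the corner term $H(d,d)/H(d,d-2)$, the terms of $W_0$ are
$$\frac{H(s,k)\,H(s+1,k\pm1)}{H(s,k\pm2)\,H(s+1,k\mp1)}\quad\text{for all }s,\qquad\frac{H(s,k)\,H(s+1,k\pm1)}{H(s-1,k\pm1)\,H(s+2,k)}\quad\text{for even }s,$$
whenever all four factors are defined. Fix $a$, and let
$$(v_k,w_k,y_k)=\begin{cases}\big(H(2a,k),\,H(2a-2,k),\,H(2a+2,k)\big)&\text{if $k$ is even},\\ \big(H(2a-1,k),\,H(2a+1,k),\,H(2a-3,k)\big)&\text{if $k$ is odd}.\end{cases}$$
Let $n=\min\{2a,2d-2a+1\}$, so that $2\le n\le d$. For $k\ge0$, the value $v_k$ is defined if and only if $k\le n$, and it is off the rim if $k\le n-2$. The value $w_k$ is defined if and only if $k\le n-1$, or $k=n+1$ and $n<d$. The value $y_k$ is defined for $k\le n-2$, but not for $k=n-1$. It follows that the terms involving $v_0,\dots,v_{n-2}$ are
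\begin{align*}
A_k&=\frac{v_kv_{k+1}}{v_{k-1}v_{k+2}},\quad C_k=\frac{v_kw_{k+1}}{w_{k-1}v_{k+2}}\quad(1\le k\le n-2),&
B_k&=\frac{w_kv_{k+1}}{v_{k-1}w_{k+2}}\quad(1\le k\le n-3\text{ or }k=n-1),\\
M^-_k&=\frac{v_kw_{k+1}}{v_{k+1}y_k}\quad(0\le k\le n-2),&
M^+_k&=\frac{w_kv_{k+1}}{v_ky_{k+1}}\quad(0\le k\le n-3).
\end{align*}
If $n=d$, then $B_{n-1}$ stands for the corner term $v_n/v_{n-2}$. Outside of the stated ranges, we set these symbols equal to zero.

For $0\le k\le n-2$, the derivative of $W_0$ with respect to a common rescaling of $v_0,\dots,v_k$ vanishes. That is,
$$(M^-_k-M^+_k)+(A_{k-1}-B_k)+(C_k-A_{k+1})+(C_{k-1}-B_{k+1})=0.$$
Multiply this equation by $\ell_k=v_kv_{k+1}/(w_kw_{k+1})$, and sum over $k$. By direct substitution,
\begin{align*}
\ell_kM^+_k&=\ell_{k+1}M^-_{k+1}&&(0\le k\le n-3),&\ell_kB_k&=\ell_{k+1}A_k&&(1\le k\le n-3),\\
\ell_kA_{k+1}&=\ell_{k+1}C_{k+1}&&(0\le k\le n-3),&\ell_kB_{k+1}&=\ell_{k+2}C_{k+1}&&(0\le k\le n-4).
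\end{align*}
After these cancellations, we are left with $\ell_0M^-_0=\ell_{n-2}B_{n-1}$. The right-hand side is $v_{n-1}v_n/(w_{n-2}w_{n+1})$ if $n<d$, and $v_{n-1}v_n/(w_{n-2}w_{n-1})$ if $n=d$. In both cases it involves only vertices on the rim, so it equals $1$. The left-hand side is $v_0^2/(w_0y_0)=\exp(h_{a-1,a-1}+h_{a+1,a+1}-2h_{aa})$.
\end{proof}

For a bounded continuous function $f$ on $\fa$, let $(\cK f)(\lambda,\mu)=\int K(\lambda,\mu;\nu)f(\nu)\,d\nu$. Let $I_m=\int\exp(-e^mW_0(g))\,dg$, where we integrate over the entries of $g$ that are not on the rim.

\begin{lemma}\label{lem:approx}
For every $\lambda\in\fa$, we have $|(\cK f)(\lambda,m\rho)|\le I_m\sup|f|$, and $(\cK f)(\lambda,m\rho)/I_m\to f(\lambda)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $h^\circ$ be the array with $X_{ij}=-j$ and $Y_{ij}=-d-i$. It has $z_r=-r$, $\nu_a=-2a-d$ and $t_{ij}=0$. On $h^\circ$, the forms in $\I_1,\dots,\I_{2d-1}$ equal $1$, and those in $\I_{2d}$ equal $1-2d$. Let
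$$\eta=E(-1,-3,\dots,1-2d)-h^\circ-(d+1)\lfloor(i+j)/2\rfloor.$$
This array has type $(0,\rho;0)$. By Lemma~\ref{lem:unit}, the tight forms equal $-1$ on $\eta$, the loose forms equal $1$, and the forms in $\I_{2d}$ are at least $(2-2d)-(1-2d)=1$.

The arrays whose type begins with $(\lambda,m\rho)$ are $h=E(\lambda)+m\eta+g$, where $g$ vanishes on the rim. If $g$ has type $(0,0;\nu(g))$, then $h$ has type $(\lambda,m\rho;\lambda+\nu(g))$. Since the tight forms vanish on $E(\lambda)$, we have $W(h)=e^mW_0(g)+R_m(g)$, where $R_m\ge0$ tends to zero locally uniformly. Therefore
$$(\cK f)(\lambda,m\rho)=\int e^{-R_m(g)}f(\lambda+\nu(g))\exp(-e^mW_0(g))\,dg.$$
The bound is now clear. The limit follows from Lemma~\ref{lem:Laplace}, since $\nu(g_*)=0$ by Lemma~\ref{lem:critical}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:product}
Let $d\ge2$ and $L\in\R$. Every eigenfunction of the periodic Toda chain has a unique nonzero multiple $\Psi$ such that
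\begin{equation}\label{eq:product}
\Psi(\lambda)\,\Psi(\mu)=\int_\fa K(\lambda,\mu;\nu)\,\Psi(\nu)\,d\nu\qquad\text{for all }\lambda,\mu\in\fa,
\end{equation}
where $K$ is given by~\eqref{eq:K}. This multiple is characterized by $\lim_{m\to\infty}\Psi(m\rho)/I_m=1$.
\end{theorem}

\begin{proof}
Let $f$ be bounded and continuous. Then $\cK f$ is continuous and rapidly decreasing on $\fa^2$. Applying $Q_x$ in the first variable, we get
$$\big((Q_x\otimes1)\cK f\big)(\lambda,\mu)=\int_{|\nu|=|\lambda|+|\mu|+x}f(\nu)\left(\int e^{-V(\alpha,\lambda)-W(h)}\,d\alpha\prod_{0<i<j<d}dh_{ij}\right)d\nu,$$
where the inner integral is over all $\alpha$ with $|\alpha|=|\nu|-|\mu|$ and all arrays $h$ of type $(\alpha,\mu;\nu)$.

The variables of the inner integral, together with $\lambda,\mu,\nu\in\R^d$, are linear coordinates on the space of pairs $(\lambda,h)$. By Theorem~\ref{thm:exchange}, $\Omega$ maps the fiber over $(\lambda,\mu,\nu)$ diffeomorphically onto the fiber over $(\mu,\lambda,\nu)$, and it preserves $V+W$. Its Jacobian matrix is block triangular, so it preserves the measure on the fibers by Proposition~\ref{prop:volume}. We conclude that $(Q_x\otimes1)\cK f$ is symmetric in $\lambda$ and $\mu$.

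Let $\{\Psi_k\}$ be an orthonormal basis of eigenfunctions, with eigenvalues $q_k$, and expand $\cK f=\sum_{k,l}c_{kl}(f)\,\Psi_k\otimes\Psi_l$. The symmetry states that $c_{kl}(f)\,q_k(x)=c_{lk}(f)\,q_l(x)$ for all $x$. If $k\ne l$, then $q_k$ and $q_l$ are linearly independent by Lemma~\ref{lem:spectrum}, so $c_{kl}(f)=0$. By continuity, it follows that
$$\int(\cK f)(\lambda,\mu)\,\overline{\Psi_k(\lambda)}\,d\lambda=c_{kk}(f)\,\Psi_k(\mu)$$
for every $\mu$. Set $\mu=m\rho$ and divide by $I_m$. By Lemma~\ref{lem:approx} and dominated convergence,
$$\lim_{m\to\infty}c_{kk}(f)\,\frac{\Psi_k(m\rho)}{I_m}=\int f\,\overline{\Psi_k}.$$
Taking $f=\Psi_k$ shows that $\omega_k=\lim_m\Psi_k(m\rho)/I_m$ exists and is nonzero. Hence $c_{kk}(f)=\omega_k^{-1}\int f\,\overline{\Psi_k}$ for every $f$. In particular, $\cK\Psi_n=\omega_n^{-1}\Psi_n\otimes\Psi_n$, which is~\eqref{eq:product} for $\Psi=\Psi_n/\omega_n$.

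By Lemma~\ref{lem:spectrum}, every eigenfunction is a multiple of some $\Psi_n$. Uniqueness holds because the two sides of~\eqref{eq:product} have different degrees in $\Psi$.
\end{proof}

From now on, let $\Psi_0,\Psi_1,\dots$ be the eigenfunctions normalized as in Theorem~\ref{thm:product}, and let $\lambda^*=(-\lambda_d,\dots,-\lambda_1)$. Part (a) of the next corollary is a continuous analogue of the Verlinde formula. Neither (b) nor (c) is apparent from the integral~\eqref{eq:K}.

\begin{corollary}\label{cor:Verlinde}
\begin{enumerate}[label=(\alph*)]
\item In $L^2(\fa^3)$, we have $\displaystyle K(\lambda,\mu;\nu)=\sum_n\frac{\Psi_n(\lambda)\Psi_n(\mu)\overline{\Psi_n(\nu)}}{\|\Psi_n\|^2}$.
\item The function $K(\lambda,\mu;\nu^*)$ is symmetric in $\lambda,\mu,\nu$.
\item The integral $\int K(\lambda,\mu;\sigma)K(\sigma,\kappa;\nu)\,d\sigma$ is symmetric in $\lambda,\mu,\kappa$. Thus, $K$ defines a commutative and associative product.
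\item One of the eigenfunctions, say $\Psi_0$, is positive, and $|\Psi_n(\mu)|\le\Psi_0(\mu)$ for all $n$ and $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) restates~\eqref{eq:product}. For (b), the identity $V(\lambda^*,\alpha^*)=V(\alpha,\lambda)$ shows that the map $\lambda\mapsto\lambda^*$ conjugates $Q_x$ into $Q_x^*$. By normality, $\overline{\Psi_n(\lambda^*)}$ is then an eigenfunction with the same eigenvalue as $\Psi_n$. Since $\rho^*=\rho$, it also has the same normalization, so it equals $\Psi_n(\lambda)$. Now apply (a).

The integral in (c) is a continuous and square-integrable function of $\nu$, and its integral against $\Psi_n(\nu)$ is $\Psi_n(\lambda)\Psi_n(\mu)\Psi_n(\kappa)$, which is symmetric.

For (d), the compact self-adjoint operator $Q_0^*Q_0$ has a positive kernel, so its top eigenspace is spanned by a positive function. This is an eigenfunction by Lemma~\ref{lem:commute}, and its normalization $\Psi_0$ is positive. By (a), we have $\int K(\lambda,\mu;\nu)\Psi_0(\lambda)\,d\lambda=\Psi_0(\mu)\Psi_0(\nu)$. Take absolute values in~\eqref{eq:product} for $\Psi_n$, and integrate against $\Psi_0(\lambda)$. This gives $|\Psi_n(\mu)|\int|\Psi_n|\Psi_0\le\Psi_0(\mu)\int|\Psi_n|\Psi_0$.
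\end{proof}

\section{Further directions}\label{sec:further}

\subsection{A birational proof of associativity}

Our proof of Corollary~\ref{cor:Verlinde}(c) is spectral. For $d=2$, associativity also comes from a birational change of variables, which is the mutation of graph potentials in~\cite{BGM}. We do not know such a map for general $d$. It would be a cylindric replacement for the octahedron recurrence of~\cite{KTW}, and it would suggest that sums of copies of $W$ over the vertices of a trivalent graph are the right graph potentials in higher rank.

\subsection{Other fields}

In the variables $H_u$, the potential is a Laurent polynomial and $\Omega$ is a birational map over $\mathbb Q$. One can therefore replace $e^{-W}$ by $\psi(W)$, where $\psi$ is an additive character of a local or finite field, in the spirit of~\cite{KO}. A version of Theorem~\ref{thm:product} in this setting would require control of oscillatory integrals, or of the locus where some $\tau_u$ vanishes.

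\subsection{A description by slides}

For standard tableaux, each step of rectification moves a single cell, but we compute it through minimum spanning trees. It would be interesting to describe this step by local moves, and to understand how rectification interacts with the cylindric RSK correspondence and with conjugation, which exchanges $d$ and $L$.

\end{document}
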